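\documentclass[12pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\balp}{{\bm\alpha}}
\newcommand{\bbet}{{\bm\beta}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bzero}{{\mathbf 0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

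\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Optimal separation in twisted approximation]{The optimal separation exponent in twisted Diophantine approximation on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A_n)$ be integral $d\times d$ matrices such that the least singular value of $A_n-A_m$ is $\gg|n-m|^\gamma$, and let $\mu$ be a probability measure with $\widehat\mu(\bt)=O(|\bt|^{-s})$. For $\gamma>1/s$, Chow and Zhou proved a Khintchine-type dichotomy for the set of points lying in infinitely many boxes centred at $A_n\balp$ modulo $1$, for $\mu$-almost every $\balp$. Their side lengths are monotonic and doubling. We determine all triples $(d,s,\gamma)$ for which the dichotomy is true: it holds if and only if $\gamma\ge 1/s-1/d$ or $s\ge d/2$. In this range, which includes its boundary, the boxes may be replaced by arbitrary Borel sets, and the number of solutions obeys an asymptotic formula with a power saving. Outside it, the dichotomy fails even for cubes with doubling radii. When $s<d/(d+1)$, the critical separation cannot be relaxed by any factor tending to infinity.
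\end{abstract}

\maketitle

\section{Introduction}

Place a set of measure $v_n$ around the $n$th point of an orbit in the torus $\T^d=\R^d/\Z^d$. If $\sum v_n$ converges, then almost no point is covered infinitely often. If the series diverges, one hopes that almost every point is, but this can fail when the orbit gathers into clusters. We study how much separation in a sequence of matrices $(A_n)$ is needed to rule out such failure for the orbit $(A_n\balp)$, when $\balp$ is drawn from a measure with Fourier decay.

\subsection{Twisted Diophantine approximation}

The model case is the orbit $(n\alpha)$. Kurzweil \cite{Kur55} proved that $\alpha$ is badly approximable if and only if, for every non-increasing $\psi$ with $\sum\psi(n)=\infty$, almost every $\beta$ satisfies $\operatorname{dist}(n\alpha-\beta,\Z)<\psi(n)$ infinitely often. Fuchs and Kim \cite{FK16} gave a criterion for each pair $(\alpha,\psi)$; see Kim and Neckrasov \cite{KN26} for recent work on linear forms.

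Now let $\mu$ be a probability measure on $[0,1)^d$ such that, for some $s>0$,
\begin{equation}\label{decay}
\widehat\mu(\bt):=\int e^{-2\pi i\langle\bt,\bx\rangle}\dd\mu(\bx)=O(|\bt|^{-s})\qquad(|\bt|\to\infty).
\end{equation}
For $d=1$, Kristensen and Persson \cite[Theorem 1]{KP} considered integer sequences with $|a_n-a_m|\gg|n-m|^{1/s+\eps}$. They showed that, for $\tau<1$ and $\mu$-almost every $\alpha$, the set of $\beta$ with $\operatorname{dist}(a_n\alpha-\beta,\Z)<n^{-\tau}$ infinitely often has positive measure. For the related problem of covering every $\beta$ along a lacunary sequence, see \cite{HSSZ}.

\subsection{Matrix transformations}

Let $\cA=(A_n)_{n\in\N}$ be a sequence of integral $d\times d$ matrices, and let $\cE=(E_n)_{n\in\N}$ be a sequence of Borel subsets of $\T^d$. Put
\[
\cT_\balp(\cA,\cE)=\{\bbet\in\T^d: A_n\balp-\bbet\in E_n\text{ for infinitely many }n\}.
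\]
If $E_n=\prod_{i}[-r_i(n),r_i(n)]$ for some $\br:\N\to(0,\frac12)^d$, we write $\cT_\balp(\cA,\br)$ instead. We call $\br$ \emph{doubling} if each $r_i$ is non-increasing and $r_i(n)\ll r_i(2n)$. Write $\sigma(A)=\min_{|\bx|=1}|A\bx|$ for the least singular value of $A$, and $\cL^d$ for Lebesgue measure. Our starting point is the following theorem.

\begin{thm}[{Chow--Zhou \cite[Theorem 4]{CZ}}]\label{CZ}
Suppose that $\mu$ satisfies \eqref{decay}, that $\br$ is doubling, and that for some $\eps>0$
\[
\sigma(A_n-A_m)\gg|n-m|^{1/s}\max\{1,\log|n-m|\}^{1/s+\eps}\qquad(m\ne n).
\]
Then, for $\mu$-almost all $\balp$, the measure $\cL^d(\cT_\balp(\cA,\br))$ is $0$ or $1$ according as $\sum_n r_1(n)\cdots r_d(n)$ converges or diverges.
\end{thm}

For $\mu=\cL^d$ they obtained the dichotomy for every $\br$, assuming only that $\det(A_n-A_m)\neq0$ for $m\ne n$ \cite[Theorem 8]{CZ}. This settles the case of boxes when $s>d/2$, because $\mu$ is then absolutely continuous. For $s\le d/2$, we know of no earlier result with a separation exponent below $1/s$.

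\subsection{Results}

For $\gamma\ge0$, consider the condition that, for some $c>0$,
\begin{equation}\label{sep}
\sigma(A_n-A_m)\ge c|n-m|^\gamma\qquad(m\ne n).
\end{equation}
Our first result lowers the exponent in Theorem \ref{CZ}, removes the logarithm, and drops every assumption on the targets. Define
\[
\Psi(N)=\sum_{n\le N}\cL^d(E_n),\qquad R(N;\balp,\bbet)=\#\{n\le N:A_n\balp-\bbet\in E_n\}.
\]

\begin{thm}\label{t1}
Assume \eqref{decay} and \eqref{sep}, where
\begin{equation}\label{range}
\gamma\ge\frac1s-\frac1d\qquad\text{or}\qquad s\ge\frac d2.
\end{equation}
Let $\cE$ be any sequence of Borel subsets of $\T^d$. Then, for $\mu$-almost all $\balp$,
\[
\cL^d(\cT_\balp(\cA,\cE))=\begin{cases}0,&\text{if }\sum_{n}\cL^d(E_n)<\infty,\\ 1,&\text{if }\sum_{n}\cL^d(E_n)=\infty.\end{cases}
\]
In the divergence case, with $\theta=\min\{s/d,1/2\}$, we have
\begin{equation}\label{count}
R(N;\balp,\bbet)=\Psi(N)+O\big(\Psi(N)^{(1+\theta)/2}(\log\Psi(N))^{3/2}\big)
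\end{equation}
as $N\to\infty$, for $\mu\otimes\cL^d$-almost all $(\balp,\bbet)$.
\end{thm}

\begin{example}
If $d=1$ and $s=1/2$, then the theorem applies to every sequence of distinct integers. If $\mu$ is normalised arc length on a circle in $[0,1)^2$, then $s=1/2$ and $\gamma=3/2$ suffices. In both cases, Theorem \ref{CZ} asks for more than quadratic separation.
\end{example}

The range \eqref{range} is best possible in every dimension. Call $\cA$ \emph{$s$-deficient} if there exist a probability measure $\mu$ on $[0,1)^d$ satisfying \eqref{decay}, and a doubling function $\br=(r,\ldots,r)$, such that
\[
\sum_{n=1}^\infty r(n)^d=\infty\qquad\text{but}\qquad\cL^d(\cT_\balp(\cA,\br))=0\ \text{ for all }\balp\in\supp\mu.
\]

\begin{thm}\label{t2}
If $0<s<d/2$ and $0\le\gamma<1/s-1/d$, then some $s$-deficient sequence satisfies \eqref{sep}.
\end{thm}

Thus \eqref{decay} and \eqref{sep} imply the conclusion of Theorem \ref{CZ} if and only if \eqref{range} holds. One might still hope to save a logarithm at the critical exponent. For $s<d/(d+1)$ nothing at all can be saved. When $d=1$, this is the whole range $s<d/2$.

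\begin{thm}\label{t3}
Let $0<s<d/(d+1)$, and let $\omega:\N\to[1,\infty)$ tend to infinity. Then there is an increasing sequence of integers $(a_n)$ with
\[
|a_n-a_m|\ge\frac{|n-m|^{1/s-1/d}}{\omega(|n-m|)}\qquad(m\ne n)
\]
such that the sequence of scalar matrices $(a_nI)$ is $s$-deficient.
\end{thm}

The threshold is also exact for the most familiar examples.

\begin{thm}\label{t4}
Let $\ell\in\N$. Then $(n^\ell I)_{n\in\N}$ is $s$-deficient if and only if $s<d/(\ell d+1)$.
\end{thm}

We prove Theorem \ref{t1} by estimating a variance in both $\balp$ and $\bbet$. For Lebesgue measure this approach goes back to Cassels \cite[Chapter VII]{Cas57}, and it also underlies \cite[Theorem 8]{CZ}. The gain of $1/d$ arises because the Fourier transform of a set of measure $v$ is spread over $\gg1/v$ frequencies, most of which have size $\gg v^{-1/d}$.

The measures in the counterexamples are infinite products of the kind introduced by Kaufman \cite{Kau81}, and Theorem \ref{t4} uses essentially his measure. For Theorems \ref{t2} and \ref{t3}, we build $\cA$ from random generalised arithmetic progressions of large rank. Additive structure was used to produce clustering in Bourgain's appendix to \cite{ALL17}; the difficulty here is to make it compatible with optimal Fourier decay. Scalar matrices are of no use when $s\ge d/(d+1)$, and we reach $s<d/2$ by means of division algebras, an idea borrowed from space--time coding \cite{SRS03,LV18}.

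\subsection{Open problems}

Two finer questions remain when $d\ge2$. We do not know whether Theorem \ref{t3} has a matrix analogue for $d/(d+1)\le s<d/2$. Nor do we know whether, at $s=d/2$, the condition $\sigma(A_n-A_m)\gg1$ can be replaced by $\det(A_n-A_m)\ne0$.

\subsection*{Notation}
We identify $\T^d$ with $[0,1)^d$. The Euclidean, supremum and operator norms are $|\cdot|$, $|\cdot|_\infty$ and $\|\cdot\|$. We use freely that $\sigma(A^\top)=\sigma(A)$ and $\sigma(A+B)\ge\sigma(A)-\|B\|$. A \emph{cube of radius $\rho$} is a closed ball of that radius in the supremum metric on $\T^d$. We put $[X]=\N\cap[1,X]$. For $\bxi\in\Z^d\setminus\{\bzero\}$, let $\tau(\bxi)$ count the positive integers dividing every coordinate of $\bxi$, so that $\tau(\bxi)\ll_\eps|\bxi|^\eps$. Implied constants may always depend on $d$ and $s$.

\section{Preliminaries}

The results of this section are needed only for the counterexamples. Fix $s>0$.

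\subsection{Clustering}

A list $B_1,\ldots,B_N$ of integral matrices is \emph{$\eps$-clustering} if there is a smooth $F:\T^d\to[0,\infty)$ of integral $1$ such that
\begin{enumerate}
\item[(i)] $|\widehat F(\bxi)|\le\eps|\bxi|^{-s}$ for all $\bxi\in\Z^d\setminus\{\bzero\}$;
\item[(ii)] for each $\balp\in\supp F$, the points $B_1\balp,\ldots,B_N\balp$ can be covered by at most $\eps N$ cubes of radius $N^{-1/d}$.
\end{enumerate}
This forces $N\ge1/\eps$. The property is preserved if we reorder the list, or add one integral matrix to all of its members.

\begin{lemma}\label{assemble}
Suppose that for every $\eps>0$ there are integers $N\ge1$ and $0\le L\le\eps N$ such that $A_{L+1},\ldots,A_{L+N}$ is $\eps$-clustering. Then $\cA$ is $s$-deficient.
\end{lemma}

\begin{proof}
Let $G_0$ be a smooth probability density on $\R^d$ with compact support in $(0,1)^d$. We choose $\eps_j\le4^{-j}$ inductively, let $L_j,N_j,F_j$ be the corresponding data, and put $G_j=G_{j-1}F_j$. For $\bt\in\R^d$,
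\[
\widehat G_j(\bt)-\widehat G_{j-1}(\bt)=\sum_{\bxi\ne\bzero}\widehat F_j(\bxi)\widehat G_{j-1}(\bt-\bxi).
\]
As $1+|\bt|\le2|\bxi|(1+|\bt-\bxi|)$, the modulus of this sum is at most
\[
2^s\eps_j(1+|\bt|)^{-s}\sum_{\bxi\in\Z^d}(1+|\bt-\bxi|)^s|\widehat G_{j-1}(\bt-\bxi)|.
\]
The last series is bounded uniformly in $\bt$, since $\widehat G_{j-1}$ decays rapidly. We may therefore choose $\eps_j$ so small that
\[
|\widehat G_j(\bt)-\widehat G_{j-1}(\bt)|\le2^{-j-1}(1+|\bt|)^{-s}\qquad(\bt\in\R^d).
\]
The measures $G_j\dd\bx$ then converge weakly to a measure of mass at least $1/2$. Its normalisation $\mu$ satisfies \eqref{decay}, and $\supp\mu\subseteq\supp F_j$ for all $j$.

Next, put $m_j=2^{-j}N_j\ge2^j$ and
\[
v_j(n)=\min\Big\{\frac1{m_j},\frac{m_j}{n^2}\Big\},\qquad v(n)=\max_{j}v_j(n),\qquad r(n)=\tfrac12v(n)^{1/d}.
\]
The maximum exists because $v_j(n)\le2^{-j}$. The function $v$ is non-increasing with $v(n)\le4v(2n)$, so $r$ is doubling. Moreover $\sum v(n)=\infty$, since the range $m_j/2<n\le m_j$ contributes at least $1/2-1/m_j$.

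Fix $\balp\in\supp\mu$. Let $C_{j,n}$ be the cube of volume $v_j(n)$ centred at $A_n\balp$, and let $W_j=\bigcup_nC_{j,n}$. The cubes $C_{j,n}$ with $n\le L_j$ have total volume at most $L_j/m_j\le2^{-j}$. Those with $n>L_j+N_j$ have total volume at most $m_j/N_j=2^{-j}$. By (ii), the rest are covered by at most $\eps_jN_j$ cubes of radius $2m_j^{-1/d}$. Hence
\[
\cL^d(W_j)\le(2+4^d)2^{-j}.
\]
By the Borel--Cantelli lemma, almost every $\bbet$ lies in only finitely many $W_j$ and, for each $j$, in only finitely many $C_{j,n}$. Such a point is not in $\cT_\balp(\cA,\br)$.
\end{proof}

\begin{lemma}\label{concat}
Let $g:\N\to(0,\infty)$. Suppose that for every $\eps>0$ there is an $\eps$-clustering list with $\sigma(B_n-B_m)\ge g(|n-m|)$ for $m\ne n$. Then there is an $s$-deficient sequence with $\sigma(A_n-A_m)\ge g(|n-m|)$ for $m\ne n$. If the lists consist of scalar matrices in increasing order, then so does the sequence.
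\end{lemma}

\begin{proof}
At step $j$, suppose that $A_1,\ldots,A_L$ have been defined. Take a list $B_1,\ldots,B_N$ with $\eps=1/(j(L+1))$, so that $L\le N/j$. Put $A_{L+n}=B_n+tI$ for $n\le N$. If $t\in\N$ is large enough, then every new matrix is separated from every old one as required. Now apply Lemma \ref{assemble}.
\end{proof}

\subsection{Progressions}

Fix a smooth probability density $\phi$ supported in $[-1,1]^d$. For $\rho>0$, let $\phi_\rho$ be the $\Z^d$-periodisation of $\rho^{-d}\phi(\bx/\rho)$. For every $a\ge0$,
\begin{equation}\label{bump}
\widehat{\phi_\rho}(\bk)=\widehat\phi(\rho\bk)\ll_a(\rho|\bk|)^{-a}\qquad(\bk\in\Z^d\setminus\{\bzero\}).
\end{equation}
The next lemma reduces clustering to a bound for a number of representations.

\begin{lemma}\label{gap}
Let $D,M,T,U\in\N$, and put $N=U^D$ and $K=N^{1/d}$. Let $Q_1,\ldots,Q_D$ be integral matrices, and write $b(\bu)=\sum_iu_iQ_i$. Let $\cB\subseteq[U/T]^D$ be non-empty, with $\det b(\bu)\ne0$ and $\|b(\bu)\|\le H$ for all $\bu\in\cB$. Suppose that each $\bxi\ne\bzero$ has at most $M$ representations
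\[
\bxi=b(\bu)^\top\bk,\qquad\bu\in\cB,\quad\bk\in\Z^d,\quad|\bk|\le UK.
\]
Then the list $(b(\bx))_{\bx\in[U]^D}$ is $\eps$-clustering for
\[
\eps=\max\Big\{\frac{D+1}T,\ C_1\frac{M(HK)^s}{\#\cB}\Big\},\qquad C_1=C_1(d,s,D,T).
\]
\end{lemma}

\begin{proof}
With $\rho=1/(TK)$, let
\[
F(\balp)=\frac1{\#\cB}\sum_{\bu\in\cB}\phi_\rho(b(\bu)\balp),\qquad\text{so that}\qquad
\widehat F(\bxi)=\frac1{\#\cB}\sum_{\substack{\bu\in\cB,\ \bk\in\Z^d\\ b(\bu)^\top\bk=\bxi}}\widehat{\phi_\rho}(\bk).
\]
Each $\bu$ occurs with at most one $\bk$, and $\widehat F(\bzero)=1$. Let $\bxi\ne\bzero$. Every term has $|\bk|\ge|\bxi|/H$. By \eqref{bump} with $a=s$, each of the at most $M$ terms with $|\bk|\le UK$ is $O_T((HK/|\bxi|)^s)$. By \eqref{bump} with $a=s+D$, each of the at most $N$ other terms is $O_{D,T}(N^{-1}(HK/|\bxi|)^s)$. This proves (i).

If $\balp\in\supp F$, then $b(\bu)\balp$ lies in the cube of radius $\rho$ about $\bzero$ for some $\bu\in\cB$. Partition $[U]^D$ into maximal chains $\bx,\bx+\bu,\bx+2\bu,\ldots$. The first point of a chain has some coordinate at most $U/T$, so there are at most $DN/T$ chains. Cutting them into runs of at most $T$ consecutive points gives at most $(D+1)N/T$ runs. The map $\bx\mapsto b(\bx)\balp$ sends each run into a cube of radius $T\rho=N^{-1/d}$. This proves (ii).
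\end{proof}

\subsection{Auxiliary results}

\begin{lemma}\label{algebra}
There exist real $d\times d$ matrices $\Theta_1,\ldots,\Theta_{d^2}$ and $c_0>0$ such that
\[
\sigma\Big(\sum_iw_i\Theta_i\Big)\ge c_0|\bw|_\infty^{1-d}\qquad(\bw\in\Z^{d^2}\setminus\{\bzero\}).
\]
\end{lemma}

\begin{proof}
We use standard facts from \cite[\S\S9, 10, 32]{Rei}. There is a central division algebra $\mathcal D$ of dimension $d^2$ over $\mathbb Q$ with $\mathcal D\otimes\R\cong M_d(\R)$: take local invariants $1/d$ and $-1/d$ at two primes, and $0$ at all other places. Under this isomorphism the reduced norm becomes the determinant. The reduced norm of a non-zero element of an order of $\mathcal D$ is a non-zero integer. Let the $\Theta_i$ be the images of a $\Z$-basis of an order. Then $B=\sum w_i\Theta_i$ has $|\det B|\ge1$, whence $\sigma(B)\ge\|B\|^{1-d}\gg|\bw|_\infty^{1-d}$.
\end{proof}

\begin{lemma}\label{random}
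Let $B$ be an integral matrix, let $w\in\Z\setminus\{0\}$ and $\bxi\in\Z^d\setminus\{\bzero\}$, and let $P\in\N$ and $R\ge2$. Put $Y=B+wX$, where the entries of $X$ are independent and uniform on $[P]$. Then the event
\[
\sigma(Y)\ge|w|R\quad\text{and}\quad Y^\top\bk=\bxi\ \text{ for some }\bk\in\Z^d\text{ with }|\bk|\le R
\]
has probability $O(P^{-d}\tau(\bxi)\log R)$.
\end{lemma}

\begin{proof}
If $(X,\bk)$ and $(X_0,\bk_0)$ both realise the event, then
\[
(B+wX_0)^\top(\bk-\bk_0)=w(X_0-X)^\top\bk,
\]
so $|\bk-\bk_0|\le dP$. Thus only $O(P^d)$ vectors $\bk$ can occur. Fix one, and let $g$ be the greatest common divisor of its coordinates. Then $g$ divides $\bxi$.

The equation $Y^\top\bk=\bxi$ prescribes the scalar product of $\bk$ with each column of $X$. So the number of choices for a column is at most the number of points of $\Gamma=\Z^d\cap\bk^\perp$ in $[-P,P]^d$. We claim that this is
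\[
O(P^{d-2}+P^{d-1}g/|\bk|).
\]
The claim is clear if $d=1$, or if these points span a space of dimension at most $d-2$. Otherwise $\Gamma$, which has rank $d-1$ and covolume $|\bk|/g$, has a fundamental domain of diameter $O(P)$, and the claim follows by comparing volumes.

As the columns are independent, $Y^\top\bk=\bxi$ has probability $O(P^{-2d}+P^{-d}(g/|\bk|)^d)$. Summing over the possible $\bk=g\bk'$ gives
\[
\ll P^{-d}+P^{-d}\sum_{g\mid\bxi}\ \sum_{0<|\bk'|\le R}|\bk'|^{-d}\ll P^{-d}\tau(\bxi)\log R.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t1}}

\subsection{Convergence part}

We have $\cT_\balp(\cA,\cE)=\limsup(A_n\balp-E_n)$. If $\sum\cL^d(E_n)<\infty$, then this set is null for every $\balp$, by the Borel--Cantelli lemma.

\subsection{Divergence part}

By Fubini's theorem, it suffices to prove \eqref{count}. If $s>d/2$ then we replace $s$ by $d/2$, so that $\theta=s/d\le1/2$ from now on. In this section, implied constants may depend on $c$ and $\mu$.

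\begin{lemma}\label{row}
For $n\in\N$, $\bk\in\Z^d\setminus\{\bzero\}$ and any finite $\cI\subset\N$,
\[
\sum_{m\in\cI\setminus\{n\}}|(A_n-A_m)^\top\bk|^{-s}\ll|\bk|^{-s}(\#\cI)^\theta.
\]
\end{lemma}

\begin{proof}
If $\gamma\ge1/s-1/d$, then the summand is $O(|\bk|^{-s}|n-m|^{\theta-1})$, and the bound follows. Otherwise $s=d/2$. By \eqref{sep}, the points $A_m^\top\bk$ are $c|\bk|$-separated in $\R^d$. Hence the $j$th nearest of the others to $A_n^\top\bk$ is at distance $\gg|\bk|j^{1/d}$, and the sum is $\ll|\bk|^{-s}\sum_{j\le\#\cI}j^{-1/2}$.
\end{proof}

Write $v_n=\cL^d(E_n)$. For finite $\cI\subset\N$, put
\[
\Psi_\cI=\sum_{n\in\cI}v_n,\qquad Z_\cI(\balp,\bbet)=\sum_{n\in\cI}\big(\mathbf 1_{E_n}(A_n\balp-\bbet)-v_n\big).
\]

\begin{lemma}\label{variance}
We have $\displaystyle\iint Z_\cI^2\dd\bbet\dd\mu(\balp)\ll\Psi_\cI+\Psi_\cI^{1+\theta}$.
\end{lemma}

\begin{proof}
We may assume that $v_n>0$ for $n\in\cI$. The Fourier coefficients $c_n(\bk)$ of $\mathbf 1_{E_n}$ satisfy
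\begin{equation}\label{coeff}
|c_n(\bk)|\le v_n,\qquad\sum_{\bk\in\Z^d}|c_n(\bk)|^2=v_n.
\end{equation}
Applying Parseval's identity in $\bbet$ and then integrating in $\balp$ gives
\begin{equation}\label{parseval}
\iint Z_\cI^2\dd\bbet\dd\mu=\sum_{\bk\ne\bzero}\sum_{m,n\in\cI}c_m(\bk)\overline{c_n(\bk)}\,\widehat\mu((A_n-A_m)^\top\bk).
\end{equation}
The terms with $m=n$ contribute at most $\Psi_\cI$.

To treat the others, we group the targets by volume. For $i\ge0$, let
\[
\cI_i=\{n\in\cI:2^{-i-1}<v_n\le2^{-i}\},\qquad x_i=2^{-i}\#\cI_i,
\]
so that $\sum x_i\le2\Psi_\cI$, and let $y_i(\bk)=(\sum_{n\in\cI_i}|c_n(\bk)|^2)^{1/2}$. By the Cauchy--Schwarz inequality and Lemma \ref{row},
\[
\sum_{\substack{m\in\cI_i,\ n\in\cI_j\\ m\ne n}}\frac{|c_m(\bk)c_n(\bk)|}{|(A_n-A_m)^\top\bk|^{s}}\ll|\bk|^{-s}(\#\cI_i\,\#\cI_j)^{\theta/2}y_i(\bk)y_j(\bk).
\]
Let $\Omega_\ell=\{\bk\in\Z^d:2^\ell\le|\bk|^d<2^{\ell+1}\}$. By \eqref{decay}, the terms with $m\ne n$ in \eqref{parseval} contribute $O(\sum_{\ell\ge0}V_\ell)$, where
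\[
V_\ell=2^{-\ell\theta}\sum_{\bk\in\Omega_\ell}\Big(\sum_{i}(2^ix_i)^{\theta/2}y_i(\bk)\Big)^2.
\]
Since $\#\Omega_\ell\ll2^\ell$, the two parts of \eqref{coeff} give
\[
\sum_{\bk\in\Omega_\ell}y_i(\bk)^2\ll x_i\min\{1,2^{\ell-i}\}.
\]
Minkowski's inequality now yields
\[
V_\ell^{1/2}\ll\sum_ix_i^{(1+\theta)/2}w_{\ell-i},\qquad w_h:=2^{-h\theta/2}\min\{1,2^{h/2}\}.
\]
As $0<\theta<1$, we have $\sum_{h\in\Z}w_h<\infty$. By Young's convolution inequality,
\[
\sum_\ell V_\ell\ll\sum_ix_i^{1+\theta}\ll\Psi_\cI^{1+\theta}.\qedhere
\]
\end{proof}

We finish with the dyadic argument of G\'al and Koksma \cite{GK50}. For each integer $h\ge0$, let $N_h$ be the least $N\ge0$ with $\Psi(N)\ge h$. Then $h\le\Psi(N_h)<h+1$. The set $\cI(i,a)=\N\cap(N_{a2^i},N_{(a+1)2^i}]$ has $\Psi_{\cI(i,a)}\le2^i+1$. By Lemma \ref{variance}, the function
\[
\Sigma_J=\sum_{i=0}^J\ \sum_{0\le a<2^{J-i}}Z_{\cI(i,a)}^2
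\]
has integral $\ll\sum_{i\le J}2^{J-i}2^{i(1+\theta)}\ll2^{J(1+\theta)}$. By Markov's inequality and the Borel--Cantelli lemma, almost every $(\balp,\bbet)$ satisfies $\Sigma_J\le J^22^{J(1+\theta)}$ for all large $J$.

If $2^{J-1}<h\le2^J$, then $[N_h]$ is a disjoint union of at most $J+1$ of the sets occurring in $\Sigma_J$. For such $(\balp,\bbet)$ and large $h$, it follows that
\[
|R(N_h;\balp,\bbet)-\Psi(N_h)|\le\sqrt{(J+1)\Sigma_J}\ll h^{(1+\theta)/2}(\log h)^{3/2}.
\]
Both $R$ and $\Psi$ are non-decreasing in $N$, and $\Psi(N_{h+1})-\Psi(N_h)<2$. This gives \eqref{count}, and Theorem \ref{t1} is proved.

\section{Proof of Theorem \ref{t2}}

Since $s<d/2$, we have $1/d<1/s-1/d$. Increasing $\gamma$ if necessary, we may thus assume that $\gamma\ge1/d$. As $s(\gamma+1/d)<1$, we can fix an integer $L\ge2d+2$ with
\begin{equation}\label{chooseL}
s\Big(\gamma+\frac1d\Big)+\frac{12d^2+2s}L<1.
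\end{equation}
Let $U$ be a large integer, and put
\[
J=L^2,\qquad D=d^2J,\qquad N=U^D,\qquad K=N^{1/d}=U^{dJ}.
\]

\subsection{A separated progression}

Let $C\ge2$ be an integer, large in terms of $d$, and let $S_j=U^L(CU^d)^j$ for $0\le j\le J$. With $\Theta_i$ as in Lemma \ref{algebra}, define
\[
Q_{j,i}=\lfloor S_j\Theta_i\rfloor+X_{j,i}\qquad(1\le j\le J,\ 1\le i\le d^2).
\]
Here the floor is taken entrywise, and the entries of $X_{j,i}$ are uniform on $[S_{j-1}]$, all of them independent. For $\bw=(w_{j,i})\in\Z^D$, put $b(\bw)=\sum w_{j,i}Q_{j,i}$. We call $(w_{j,i})_{i\le d^2}$ the $j$th \emph{block} of $\bw$. The \emph{level} of $\bw\ne\bzero$ is the largest index of a non-zero block.

Suppose that $\bw$ has level $j$ and $|\bw|_\infty\le U$. Then
\[
\Big\|b(\bw)-S_j\sum_iw_{j,i}\Theta_i\Big\|\ll US_{j-1},
\]
with a constant depending only on $d$. By Lemma \ref{algebra}, the matrix subtracted here has least singular value at least $c_0S_jU^{1-d}=c_0CUS_{j-1}$. So, if $C$ is large enough, every choice of the $X_{j,i}$ gives
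\begin{equation}\label{level}
\sigma(b(\bw))\ge US_{j-1}\ge U^{dj+2}.
\end{equation}
Henceforth implied constants may depend on $L$. Since $\|b(\bw)\|\ll US_J$, for large $U$ we also have
\begin{equation}\label{norm}
\|b(\bw)\|\le U^{L+2}K\le\min\{K^2/U,\ N^{2/L}K\}.
\end{equation}

\subsection{Counting representations}

For $\bxi\in\Z^d\setminus\{\bzero\}$, let
\[
V(\bxi)=\{\bu\in[U]^D:\ b(\bu)^\top\bk=\bxi\text{ for some }\bk\in\Z^d\text{ with }|\bk|\le UK\}.
\]

\begin{lemma}\label{mult}
If $U$ is large, then the $X_{j,i}$ can be chosen so that $\#V(\bxi)\le N^{12d^2/L}$ for all $\bxi\ne\bzero$.
\end{lemma}

\begin{proof}
Put $h=12d^2L$, so that $N^{12d^2/L}=U^{d^2h}$. Suppose that $\#V(\bxi)>U^{d^2h}$. For $j=J,J-1,\ldots,1$ in turn, retain only those remaining elements of $V(\bxi)$ whose $j$th block takes a fixed most popular value. Each step divides the cardinality by at most $U^{d^2}$, and a single element $\bu$ survives. Hence at least $h$ steps discard something. An element discarded at step $j$ differs from $\bu$ by a vector of level $j$. We thus obtain $\bw_1,\ldots,\bw_h\in\Z^D\cap[-U,U]^D$, of levels $j_1<\cdots<j_h$, such that every $\bu+\bw_t$ lies in $V(\bxi)$.

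All elements of $[U]^D$ have level $J$. By \eqref{level}, the following event therefore occurs for $B=b(\bu)$ and each $t\le h$:
\begin{equation}\label{event}
\begin{gathered}
\sigma(B+b(\bw_t))\ge U^2K,\quad\text{and}\\
(B+b(\bw_t))^\top\bk=\bxi\ \text{ for some }\bk\in\Z^d\text{ with }|\bk|\le UK.
\end{gathered}
\end{equation}
Moreover $\|B\|\le K^2$ and $|\bxi|\le K^3$, by \eqref{norm}.

We take a union bound, now regarding $B,\bxi,\bw_1,\ldots,\bw_h$ as deterministic. The $t$th event \eqref{event} depends only on the $X_{j,i}$ with $j\le j_t$. Choose $i$ such that the $(j_t,i)$ coordinate of $\bw_t$ is non-zero, and condition on all the random matrices other than $X_{j_t,i}$. This determines the first $t-1$ events. By Lemma \ref{random} with $R=UK$, and the divisor bound, the $t$th event has conditional probability
\[
\ll S_{j_t-1}^{-d}\,\tau(\bxi)\log(UK)\ll U^{1-dL-d^2(j_t-1)}.
\]
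There are $O(1)$ choices of the levels, then $O(U^{d^2j_t})$ choices of $\bw_t$, and $O(K^{2d^2+3d})=O(N^{5d})$ choices of $(B,\bxi)$. Since $d^2+1\le dL/2$, the total probability is
\[
\ll N^{5d}\big(U^{d^2+1-dL}\big)^h\le U^{5d^3L^2-6d^3L^2}.
\]
This tends to $0$ as $U\to\infty$.
\end{proof}

\subsection{Completion of the proof}

Fix the $X_{j,i}$ as in Lemma \ref{mult}, and put $\Lambda=\lceil N^{\gamma-1/d}\rceil$. Enumerate $[U]^D$ lexicographically as $\bx_1,\ldots,\bx_N$, with higher blocks more significant, and let $B_n=\Lambda b(\bx_n)$. If $\bx_n-\bx_m$ has level $j$, then $|n-m|<U^{d^2j}$. So \eqref{level} gives
\[
\sigma(B_n-B_m)\ge N^{\gamma-1/d}|n-m|^{1/d}\ge|n-m|^\gamma.
\]

Given $\eps>0$, fix an integer $T\ge(D+1)/\eps$. We apply Lemma \ref{gap} to the matrices $\Lambda Q_{j,i}$, with $\cB=[U/T]^D$. By \eqref{level}, \eqref{norm} and Lemma \ref{mult}, its hypotheses hold with $H=2N^{\gamma+2/L}$ and $M=N^{12d^2/L}$. Then
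\[
\frac{M(HK)^s}{\#\cB}\ll_TN^{s(\gamma+1/d)+(12d^2+2s)/L-1},
\]
which tends to $0$ by \eqref{chooseL}. Hence $B_1,\ldots,B_N$ is $\eps$-clustering for large $U$. Theorem \ref{t2} now follows from Lemma \ref{concat}.

\section{Proof of Theorem \ref{t3}}

Put $\gamma=1/s-1/d>1$ and $\eta=(\gamma-1)/4$. At the critical exponent, the number of representations in Lemma \ref{gap} has to be bounded. To arrange this, fix integers $h\ge3$, $t>h$ and $D\ge2$, in that order, with
\begin{equation}\label{params}
3\eta h>\gamma+2,\qquad\frac{(\gamma+2)h}{t-1}\le\frac\eta2,\qquad D>\frac{4ht^h}\eta.
\end{equation}
Let $0<\delta<1$, let $U$ be an integer that is large in terms of all these parameters, and put
\[
N=U^D,\qquad P=\lfloor\delta N^\gamma/U\rfloor\ge N^{1+3\eta}.
\]

\subsection{A generic progression}

Given $\bq\in[P]^D$, call $\bu\in[U]^D$ \emph{exceptional} if there exist $\bu'\in[U]^D$, not parallel to $\bu$, and $y,y'\in[N^\eta]$ such that $\langle y\bu-y'\bu',\bq\rangle=0$.

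\begin{lemma}\label{generic}
There is $\kappa=\kappa(D)>0$ such that, for large $U$, some $\bq\in[P]^D$ has the following properties.
\begin{enumerate}
\item[(a)] $|\langle\bw,\bq\rangle|\ge\kappa\delta N^{\gamma-1}$ whenever $\bw\in\Z^D$ and $0<|\bw|_\infty\le U$.
\item[(b)] No $\xi\in[N^{\gamma+2}]$ is divisible by $\langle\bu,\bq\rangle$ for $h$ linearly independent vectors $\bu\in[U]^D$.
\item[(c)] At most $4N^{1-\eta}$ vectors are exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\bq$ uniformly at random. Put $R=\kappa\delta N^{\gamma-1}$, which exceeds $U$ when $U$ is large. For $\bw$ as in (a), we have $|\langle\bw,\bq\rangle|\le R$ with probability at most $3R/(P|\bw|_\infty)$. The sum of these probabilities is $O_D(RU^{D-1}/P)=O_D(\kappa)$. So (a) fails with probability at most $1/4$ if $\kappa$ is small.

If $\bu_1,\ldots,\bu_h$ are linearly independent, then the $\langle\bu_i,\bq\rangle$ take prescribed values with probability at most $P^{-h}$. By \eqref{params}, the probability that (b) fails is therefore at most
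\[
(N/P)^h\sum_{\xi\le N^{\gamma+2}}\tau(\xi)^h\le N^{\gamma+2-3\eta h+o(1)}=o(1).
\]

Finally, a given $\bu$ is exceptional with probability at most $N^{1+2\eta}/P\le N^{-\eta}$. By Markov's inequality, (c) fails with probability at most $1/4$.
\end{proof}

Fix $\bq$ as in Lemma \ref{generic}.

\begin{lemma}\label{bounded}
There is $M=M(h,t)$ such that, for large $U$, each $\xi\in[N^{\gamma+2}]$ is divisible by $\langle\bu,\bq\rangle$ for at most $M$ primitive, non-exceptional vectors $\bu\in[U]^D$.
\end{lemma}

\begin{proof}
Suppose that there are more than $M$ such vectors. If $M$ is large, then Ramsey's theorem provides $t$ of them, say $\bu_1,\ldots,\bu_t$, such that for each $\ell\le h$ their $\ell$-element subsets are either all independent or all dependent. Pairs are independent, since the vectors are distinct and primitive with positive coordinates. By (b), the $h$-element subsets are dependent. So there is $\ell$ with $2\le\ell<h$ such that any $\ell$ of the $\bu_i$ form a basis for the span of all of them.

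For each $\ell$-element set $\cI\subseteq[t]$, Cramer's rule gives a positive integer $\Delta_\cI\le\ell!\,U^\ell$ with
\[
\Delta_\cI\bu_j\in\sum_{i\in\cI}\Z\bu_i\qquad(1\le j\le t).
\]
The product $\Delta$ of all the $\Delta_\cI$ is at most $(hU)^{ht^h}$, so $\Delta^2\le N^{\eta/2}$ by \eqref{params}.

Write $\langle\bu_i,\bq\rangle=gy_i$, where $g,y_i\in\N$ and $\gcd(y_1,\ldots,y_t)=1$, and relabel so that $y_1\le\cdots\le y_t$. The number $\gcd(y_i:i\in\cI)$ divides $\Delta_\cI y_j$ for every $j$, and hence divides $\Delta$. Consequently, each prime divides fewer than $\ell$ of the $y_i$ to a higher power than it divides $\Delta$. As every $y_i$ divides $\xi$, it follows that $y_1\cdots y_t$ divides $\xi^h\Delta^t$. By \eqref{params},
\[
y_1\le y_2\le(\xi^h\Delta^t)^{1/(t-1)}\le N^{\eta/2}\Delta^2\le N^\eta.
\]
But $\langle y_2\bu_1-y_1\bu_2,\bq\rangle=0$, so $\bu_1$ is exceptional. This is a contradiction.
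\end{proof}

\subsection{Completion of the proof}

Given $\eps>0$, fix an integer $T\ge(D+1)/\eps$. We apply Lemma \ref{gap} with $Q_i=q_iI$, taking $\cB$ to be the set of primitive, non-exceptional vectors in $[U/T]^D$. Primitive vectors have positive density, so (c) gives $\#\cB\gg_{D,T}N$ for large $U$. We may take $H=D\delta N^\gamma$.

Suppose that $\bzero\ne\bxi=\langle\bu,\bq\rangle\bk$ with $\bu\in\cB$ and $|\bk|\le UN^{1/d}$. Then $|\bxi|\le N^{\gamma+2}$, and $\langle\bu,\bq\rangle$ divides the first non-zero coordinate of $\bxi$. So the constant $M$ of Lemma \ref{bounded} bounds the number of representations. Since $s(\gamma+1/d)=1$,
\[
\frac{M(HN^{1/d})^s}{\#\cB}\ll_{D,M,T}\delta^s.
\]
We may therefore fix $\delta$ so small that the list $(\langle\bx,\bq\rangle I)_{\bx\in[U]^D}$ is $\eps$-clustering for all large $U$.

Arrange the numbers $\langle\bx,\bq\rangle$ as $b_1<\cdots<b_N$. By (a),
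\[
|b_n-b_m|\ge\kappa\delta N^{\gamma-1}|n-m|.
\]
This is at least $|n-m|^\gamma$ if $|n-m|\le(\kappa\delta)^{1/(\gamma-1)}N$. For all other pairs it is at least $\kappa\delta|n-m|^\gamma$, while $\omega(|n-m|)\ge1/(\kappa\delta)$ once $U$ is large. In both cases,
\[
|b_n-b_m|\ge|n-m|^\gamma/\omega(|n-m|).
\]
Theorem \ref{t3} now follows from Lemma \ref{concat}.

\section{Proof of Theorem \ref{t4}}

As $|n^\ell-m^\ell|\ge|n-m|^\ell$, condition \eqref{sep} holds with $\gamma=\ell$. If $s\ge d/(\ell d+1)$, then $\ell\ge1/s-1/d$, and Theorem \ref{t1} shows that the sequence is not $s$-deficient.

Suppose instead that $s<s'<d/(\ell d+1)$, and let $0<\eps<1$. For large $N$, put $M=\lfloor\eps N/2\rfloor$, $\rho=MN^{-\ell-1/d}$ and
\[
F(\balp)=\frac1M\sum_{M<q\le2M}\phi_\rho(q\balp).
\]
By \eqref{bump} with $a=s'$, and the bound $\tau(\bxi)\ll_{s'}|\bxi|^{s'-s}$, we have for $\bxi\ne\bzero$ that
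\[
\widehat F(\bxi)\ll_{s'}\frac{\tau(\bxi)}M\Big(\frac{N^{\ell+1/d}}{|\bxi|}\Big)^{s'}\ll_{\eps,s'}N^{s'(\ell+1/d)-1}|\bxi|^{-s}.
\]
The exponent of $N$ is negative, so (i) holds for large $N$.

If $\balp\in\supp F$, then $|\balp-\mathbf p/q|_\infty\le N^{-\ell-1/d}$ for some $\mathbf p\in\Z^d$ and $q\le\eps N$. For $n\le N$, the point $n^\ell\balp$ then lies in a cube of radius $N^{-1/d}$ about one of the at most $q$ multiples of $\mathbf p/q$ in $\T^d$. This is (ii). Hence $(n^\ell I)_{n\le N}$ is $\eps$-clustering, and Lemma \ref{assemble} with $L=0$ completes the proof.

\begin{thebibliography}{99}

\bibitem{ALL17} C. Aistleitner, G. Larcher and M. Lewko, \emph{Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems}, with an appendix by J. Bourgain, Israel J. Math. 222 (2017), 463--485.

\bibitem{Cas57} J. W. S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

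\bibitem{CZ} S. Chow and Q.-L. Zhou, \emph{Twisted Diophantine approximation for matrix transformations of tori}, arXiv:2511.14954.

\bibitem{FK16} M. Fuchs and D. H. Kim, \emph{On Kurzweil's 0-1 law in inhomogeneous Diophantine approximation}, Acta Arith. 173 (2016), 41--57.

\bibitem{GK50} I. S. G\'al and J. F. Koksma, \emph{Sur l'ordre de grandeur des fonctions sommables}, Indag. Math. 12 (1950), 192--207.

\bibitem{HSSZ} M. Hauke, A. Shubin, E. Stefanescu and A. Zafeiropoulos, \emph{Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections}, arXiv:2604.02005.

\bibitem{Kau81} R. Kaufman, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith. 39 (1981), 265--267.

\bibitem{KN26} T. Kim and V. Neckrasov, \emph{Twisted Diophantine approximation I: asymptotic theory}, arXiv:2609.36411.

\bibitem{KP} S. Kristensen and T. Persson, \emph{On the distribution of sequences of the form $(q_ny)$}, arXiv:2309.02893.

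\bibitem{Kur55} J. Kurzweil, \emph{On the metric theory of inhomogeneous diophantine approximations}, Studia Math. 15 (1955), 84--112.

\bibitem{LV18} L. Luzzi and R. Vehkalahti, \emph{The DMT classification of real and quaternionic lattice codes}, arXiv:1801.02913.

\bibitem{Rei} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{SRS03} B. A. Sethuraman, B. S. Rajan and V. Shashidhar, \emph{Full-diversity, high-rate space-time block codes from division algebras}, IEEE Trans. Inform. Theory 49 (2003), 2596--2616.

\end{thebibliography}

\end{document}
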